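\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hG}{{\hat{\mathcal{G}}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{{\bar{\mathcal{H}}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
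\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}

\title{\large Euclidean components and tubes of domestic finite group schemes\\ via minimal resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirchhoff described the Euclidean Auslander-Reiten components of an amalgamated polyhedral group scheme by a McKay quiver, and the ranks of its tubes by ramification indices. We derive both descriptions from minimal resolutions, without using a classification of the modules or of the group schemes. The rank of a tube is the order of a stabilizer on the projective line. We determine exactly when this order is the ramification index. In the remaining cases the original formula has to be divided by a power of the characteristic.
\end{abstract}

\section*{Introduction}

The stable Auslander-Reiten quiver $\Gamma_s(\G)$ of a finite group scheme $\G$ records the non-projective indecomposable modules of the group algebra $k\G$ and the irreducible maps between them. One can hope to describe it completely when $\G$ is domestic. This means that there are infinitely many indecomposable modules, but a bounded number of one-parameter families contains almost all of those of any given dimension. Throughout, $k$ is algebraically closed of characteristic $p>2$.

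Farnsteiner \cite{Fa06,Fa12} showed that a domestic finite group scheme, modulo its largest linearly reductive normal subgroup scheme, is \emph{amalgamated polyhedral}. That is, it has the form
\[\G=\hG/\cZ,\qquad \hG=SL(2)_1\tilde{\G},\]
where $\tilde{\G}\subseteq SL(2)$ is finite, linearly reductive and contains the center $\cZ$. Let $V=L(1)^{[1]}$ be the Frobenius twist of the standard module, and put
\[\cN=SL(2)_1=\G_1,\qquad \cH=\hG/\cN\subseteq SL(V),\qquad \bH=\cH/\{\pm1\}=\G/\G_1 .\]
The group schemes $\cH$ and $\bH$ are linearly reductive, but need not be reduced.

Kirchhoff \cite{Ki2} expressed the Euclidean components of $\Gamma_s(\G)$ through the McKay quiver $\Upsilon_V(\cH)$, and the ranks of the tubes through a morphism of support varieties. For the former he extends and induces almost split sequences from $\cN$. For the latter he treats the cyclic, dihedral and remaining types separately. Both parts use the classification of modules in \cite{Ki1}, which builds on work of Premet and of Farnsteiner \cite{Fa09}.

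Our proof starts from the three Loewy layers of the projective $SL(2)_1$-modules. In section 1, a count of composition factors shows that a non-projective indecomposable module is either a Heller shift of a simple module or has a resolution whose terms all have the same length. In the first case, the standard almost split sequence of a projective module gives the whole component (section 2). In the second case the resolution defines a torsion sheaf on $\P^1$, and the period of the module can be read off from one fibre of this sheaf (section 3). Only two facts about $SL(2)_1$ are quoted, namely (P) and (C) below.

Several of the ideas have earlier sources. The simple and projective modules, and their link with McKay quivers, go back to \cite{Fa06}. The counting argument is familiar for algebras with radical cube zero; see \cite{Be}. The passage from resolutions to sheaves is that of Bernstein, Gelfand and Gelfand \cite{BGG}, in the form given in \cite{EFS}; see \cite{Po} for an equivariant version and \cite{GM} for exterior algebras and McKay quivers. For finite groups in characteristic zero, equivariant torsion sheaves on $\P^1$ are described in \cite{GL,Kir}. We prove directly what we need of these constructions, allowing non-reduced group schemes.

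To state the result, let $\P(\V_\G)=\Proj H^\bullet(\G,k)$, where $H^\bullet$ denotes even cohomology, and let $q:\P(\V_{\G_1})\to\P(\V_\G)$ be induced by restriction. Its ramification index at $x$ is $e_x(q)=\dim_k\cO_x/\fm_{q(x)}\cO_x$. The modules in a tube $\Theta$ have a single point $x_\Theta\in\P(\V_\G)$ as their common support \cite[\S3]{Fa07}. The order of a finite group scheme $\cK$ is $|\cK|=\dim_kk\cK$.

\begin{thm*}
Let $\Theta$ be a component of $\Gamma_s(\G)$, where $\G$ is amalgamated polyhedral.
\begin{enumerate}[label={(\roman*)}]
\item If $\Theta$ is Euclidean, then for some $0\le i\le p-2$ and some component $Q$ of the separated quiver $\Upsilon_V(\cH)_s$, the assignment
\[(n,S')\mapsto\Omega^{2n}(L(i)\otimes S),\qquad (n,S)\mapsto\Omega^{2n+1}(L(p-2-i)\otimes S)\]
defines an isomorphism $\Z[Q]\cong\Theta$.
\item If $\Theta$ is a tube and $q(x)=x_\Theta$, then $\Theta$ has rank $|\bH_x|$. This number is $e_x(q)$ if $\bH^0$ fixes $x$, in particular whenever $\bH$ is reduced. Otherwise it is $e_x(q)/|\bH^0|$.
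\end{enumerate}
\end{thm*}

This is the main theorem of \cite{Ki2}, with one necessary correction. There the rank is stated to be $e_x(q)$ in all cases, and \cite[3.5]{Ki2} identifies $e_x(q)$ with $|\bH_x|$. With the value $|\bH_x|$ the statement holds without exception. With the definition of $e_x(q)$ above, which is the one used in \cite{Ki2}, it fails exactly when $\bH^0$ moves $x$. Indeed, for non-reduced $\bH$ every point is ramified, whereas Crawley-Boevey's theorem \cite{CB} places almost all indecomposable modules of each dimension in homogeneous tubes. Example \ref{example} gives an explicit case.

\section{Projective modules and minimal resolutions}

Modules over group schemes are finite-dimensional, or graded with finite-dimensional components. Tensor products are taken over $k$. Since $\cZ$ is central of order $2$, the algebra $k\G$ is a direct factor of $k\hG$. So $\Gamma_s(\G)$ is a union of components of $\Gamma_s(\hG)$, and we work with $\hG$-modules. We view $\cH$-modules as $\hG$-modules. For $\hG$-modules $X,Y$ and $\cH$-modules $A,B$ we then have
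\begin{equation}\label{hom}
\Hom_\hG(X\otimes A,Y\otimes B)=\bigl(\Hom_\cN(X,Y)\otimes\Hom_k(A,B)\bigr)^{\cH}.
\end{equation}

For $0\le i\le p-2$ put $i^*=p-2-i$. As $p$ is odd, $i^*\ne i$. We use the following classical fact; see \cite[II.3, II.11]{Ja} and \cite[Lemma 1.1 and its proof]{DH}.
\begin{itemize}
\item[(P)] The simple $\cN$-modules are the restrictions of the $SL(2)$-modules $L(0),\dots,L(p-1)$, and the last one is projective. For $i\le p-2$, the projective cover of $L(i)$ over $\cN$ is also its injective hull. It extends to an $SL(2)$-module $P(i)$ which has a composition series with successive factors
\[L(i),\qquad L(i^*)\otimes V,\qquad L(i).\]
\end{itemize}
Over $\cN$ the middle factor is semisimple, so this is the radical series of $P(i)$.

\begin{lem}\label{projectives}
\begin{enumerate}[label={(\alph*)}]
\item The modules $L(i)\otimes S$, with $0\le i\le p-1$ and $S$ a simple $\cH$-module, list the simple $\hG$-modules without repetition. Those with $i=p-1$ are projective.
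\item For $i\le p-2$ and an $\cH$-module $A$, the $\hG$-module $P=P(i)\otimes A$ is projective. Its top and socle are $L(i)\otimes A$, and $\Rad P/\Soc P\cong L(i^*)\otimes V\otimes A$.
\item The Auslander-Reiten translation of $k\hG$ is $\tau=\Omega^2$.
\end{enumerate}
\end{lem}
\begin{proof}
A $\hG$-submodule $X$ of $L(i)\otimes S$ equals $L(i)\otimes B$, where $B=\Hom_\cN(L(i),X)$ is an $\cH$-submodule of $S$. So $L(i)\otimes S$ is simple. If $Y\neq0$ is a $\hG$-module, some $\Hom_\cN(L(i),Y)$ contains a simple $\cH$-module $S$, and evaluation gives a non-zero map $L(i)\otimes S\to Y$. Thus the list is complete, and by \eqref{hom} it has no repetitions.

Taking $\cH$-invariants is exact, so a $\hG$-module which is projective over $\cN$ is projective. By \eqref{hom}, the modules $P(i)\otimes A$ and $L(i)\otimes A$ have the same maps to and from every simple module. With (P), this proves (a) and (b).

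We have $\tau=\Omega^2\nu$, where $\nu$ is the Nakayama functor \cite[IV.3.7]{ARS}. For any finite group scheme, $\nu$ is the tensor product with a one-dimensional module $\delta$ \cite[1.5]{FMS}. It sends the projective cover of $k$ to the injective hull of $k$. Both are $P(0)$, so comparing tops gives $\delta\cong k$.
\end{proof}

Let $M$ be a non-projective indecomposable $\hG$-module, and put $M^n=\Omega^{-n}M$ for $n\in\Z$. These modules are indecomposable. The minimal complete resolution $P^\bullet$ of $M$ is obtained by splicing the sequences
\[0\to M^n\to P^n\to M^{n+1}\to0,\]
in which $P^n$ is both the injective hull of $M^n$ and the projective cover of $M^{n+1}$. In particular,
\begin{equation}\label{minimal}
\Soc P^n\subseteq M^n\subseteq\Rad P^n .
\end{equation}
We call $M$ \emph{regular} if none of the $M^n$ is simple.

\begin{lem}\label{resolution}
We have $P^n\cong P(j_n)\otimes A_n$ for some $j_n\le p-2$ and some non-zero $\cH$-module $A_n$. Moreover:
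\begin{enumerate}[label={(\alph*)}]
\item At most one $n\in\Z$ has the property that $M^n$ is simple.
\item If $M$ is regular, then $j_{n+1}=j_n^*$ for all $n$, and $\dim_kA_n$ is independent of $n$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{minimal}, $P^n$ has no simple summand, so $P^n=\bigoplus_{j\le p-2}P(j)\otimes B_j$. The summands $L(j^*)\otimes V\otimes B_j$ of $\Rad P^n/\Soc P^n$ have pairwise no common composition factor. By \eqref{minimal}, $M^n$ is therefore the direct sum of its intersections with the modules $P(j)\otimes B_j$. Hence only one $B_j$ is non-zero.

Put $a_n=\dim_kA_n$, and let $\ell$ denote length over $\cN$. The module $M^n$ has top $L(j_{n-1})\otimes A_{n-1}$ and socle $L(j_n)\otimes A_n$. If it is simple, then $\ell(M^n)=a_{n-1}=a_n$. If not, its socle lies in its radical, because it is indecomposable. The two are then equal, since $M^n/\Soc M^n\subseteq L(j_n^*)\otimes V\otimes A_n$ is semisimple. In this case $j_{n-1}=j_n^*$ and $\ell(M^n)=a_{n-1}+a_n$.

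Now $4a_n=\ell(P^n)=\ell(M^n)+\ell(M^{n+1})$ gives
\[a_n-a_{n-1}\le a_{n+1}-a_n,\]
with equality if and only if neither $M^n$ nor $M^{n+1}$ is simple. If $M^n$ is simple, the left side is $0$. Then $a_m>a_{m-1}$ for all $m>n$, so no such $M^m$ is simple. If $M$ is regular, $(a_n)_{n\in\Z}$ is an arithmetic progression of positive integers, and hence constant.
\end{proof}

\section{The McKay quiver and the Euclidean components}

The vertices of $\Upsilon_V(\cH)$ are the simple $\cH$-modules. There are $a_{TS}$ arrows $T\to S$, where $V\otimes S\cong\bigoplus_TT^{a_{TS}}$. Since $V\cong V^*$, we have $a_{TS}=a_{ST}$. The separated quiver $\Upsilon_V(\cH)_s$ has two vertices $S,S'$ for each $S$, and $a_{TS}$ arrows $T\to S'$.

For a quiver $Q$, the translation quiver $\Z[Q]$ has vertices $(n,y)$, with $n\in\Z$ and $y\in Q$, and $\tau(n,y)=(n+1,y)$. Each arrow $y\to z$ of $Q$ contributes arrows $(n+1,z)\to(n,y)\to(n,z)$. A component is Euclidean if it has this form and the graph underlying $Q$ is a Euclidean diagram.

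\begin{thm}\label{euclidean}
If a component $\Theta$ of $\Gamma_s(\hG)$ contains a module which is not regular, then the conclusion of part (i) of the main theorem holds for $\Theta$.
\end{thm}
\begin{proof}
Fix $0\le i\le p-2$. Let $i_n=i$ for even $n$ and $i_n=i^*$ for odd $n$, and put
\[X(n,S)=\Omega^n(L(i_n)\otimes S).\]
By assumption, $i$ can be chosen so that $\Theta$ contains one of these modules. They are pairwise non-isomorphic, by \ref{resolution}(a) and \ref{projectives}(a).

For a non-simple indecomposable projective module $P$ over a self-injective algebra, the sequence
\[0\to\Rad P\to P\oplus\Rad P/\Soc P\to P/\Soc P\to0\]
is almost split \cite[V.5.5]{ARS}. For $P=P(i_n)\otimes S$ it reads
\[0\to\Omega(L(i_n)\otimes S)\to P\oplus\bigoplus_T(L(i_{n+1})\otimes T)^{a_{TS}}\to\Omega^{-1}(L(i_n)\otimes S)\to0 .\]
Apply $\Omega^{n+1}$, which is an automorphism of $\Gamma_s(\hG)$ \cite[X.1]{ARS}. We find that $\tau X(n,S)=X(n+2,S)$, and that the arrows ending in $X(n,S)$ are exactly $a_{TS}$ arrows from $X(n+1,T)$ for each $T$.

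Since $a_{TS}=a_{ST}$, the injective assignment
\[(n,S')\mapsto X(2n,S),\qquad(n,S)\mapsto X(2n+1,S)\]
identifies $\Z[\Upsilon_V(\cH)_s]$ with a full translation subquiver of $\Gamma_s(\hG)$. This subquiver is closed under predecessors and under $\tau^{\pm1}$, so it is a union of components. One of them is $\Theta$, which is therefore the image of $\Z[Q]$ for a component $Q$ of $\Upsilon_V(\cH)_s$.
\end{proof}

\begin{rmk}
By \ref{resolution}(b), a module of complexity $2$ is not regular. Moreover, $\Upsilon_V(\cH)$ is connected because $V$ is faithful, and it is bipartite by the sign with which $-1$ acts. So its separated quiver has two components. They are opposite to each other and give isomorphic quivers $\Z[Q]$. Thus we also recover the formulation in \cite[2.3]{Ki2}. The isomorphism given there is the same as ours, with the Heller shifts of simple modules written as Weyl modules and their duals.
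\end{rmk}

\section{Tubes, stabilizers and ramification}

Let $u,v$ be a basis of $V$ and $s,t$ the dual basis. Put $R=k[s,t]$ and $\P^1=\Proj R$. The group scheme $SL(2)$ acts on both through $SL(2)/\cN=SL(V)$. We first show that the maps between the modules $P(i)$ multiply as in the exterior algebra of $V$.

\begin{lem}\label{exterior}
For $0\le i\le p-2$ there are $SL(2)$-isomorphisms $\Hom_\cN(P(i),P(i^*))\cong V$. If we use them to regard $u$ and $v$ as maps, then
\[uu=vv=0,\qquad uv=-vu\ne0,\]
and all threefold composites vanish. The $SL(2)$-invariant elements $1,uv$ form a basis of $\End_\cN(P(i))$.
\end{lem}
\begin{proof}
Applying the exact functor $\Hom_\cN(P(i),-)$ to the series in (P) gives the isomorphisms, and shows that $\dim_k\End_\cN(P(i))=2$. The maps $u,v$ have their images in the radical. Hence threefold composites vanish, and twofold composites lie in the trivial one-dimensional module $\Hom_\cN(P(i),\Soc P(i))$. So composition is an $SL(2)$-invariant bilinear form on $V$, and such a form is alternating. It is non-zero: by (P), the images of $u$ and $v$ span the radical of each $P(j)$, so the images of the twofold composites span $\Rad^2P(i)\neq0$.
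\end{proof}

Put $\partial=u\otimes s+v\otimes t$. To a sheaf $\cF$ of finite length on $\P^1$ we attach the $\cN$-module
\[M_i(\cF)=\ker\bigl(\partial:P(i)\otimes H^0(\cF)\to P(i^*)\otimes H^0(\cF(1))\bigr).\]
The functor $M_i$ is additive. If $\cF\neq0$, then $M_i(\cF)\supseteq\Soc P(i)\otimes H^0(\cF)\ne0$. The element $\partial\in V\otimes V^*$ is $SL(2)$-invariant. Hence $M_i(\cF)$ is a $\cK$-module whenever $\cN\subseteq\cK\subseteq SL(2)$ and $\cF$ is $\cK/\cN$-equivariant.

\begin{prop}\label{sheaf}
Let $M$ be a regular $\hG$-module. Then $M\cong M_i(\cF)$ for some $i$ and some indecomposable $\cH$-equivariant sheaf $\cF$ of finite length such that, for all $r\in\Z$,
\[\Omega^{-2r}M\cong M\quad\Longleftrightarrow\quad\cF(2r)\cong\cF\ \text{ equivariantly}.\]
\end{prop}
\begin{proof}
We use the notation of \ref{resolution}, and put $i=j_0$ and $A=\bigoplus_{n\in\Z}A_n$. By \eqref{hom} and \ref{exterior}, the differential $P^n\to P^{n+1}$ is an element of
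\[\bigl(V\otimes\Hom_k(A_n,A_{n+1})\bigr)^\cH=\Hom_\cH(V^*\otimes A_n,A_{n+1}).\]
So $s$ and $t$ act on $A$, and the differential is $\partial$. As $0=\partial^2=uv\otimes(st-ts)$, this makes $A$ an $\cH$-equivariant graded $R$-module.

By \eqref{minimal}, the kernel of $\partial$ lies in the radical and its image contains the socle. Therefore
\begin{equation}\label{full}
\{a\in A\mid sa=ta=0\}=0,\qquad sA+tA=A .
\end{equation}
Since $\dim_k\Hom_k(A_0,A_n)$ is constant and $\dim_kR_n=n+1$, some non-zero form $g$ annihilates $A_0$. By \eqref{full} it annihilates all of $A$. Choose a linear form $w\neq0$ which does not divide $g$. The kernel and cokernel of $w$ on $A$ are annihilated by the ideal $(g,w)$, which contains a power of $(s,t)$. By \eqref{full} both vanish.

Let $\cF$ be the equivariant sheaf associated to $A$. It is supported on the zeros of $g$, which lie in the affine chart $w\ne0$. Hence the canonical map
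\[A_n\to H^0(\cF(n))=A[w^{-1}]_n\]
is bijective for every $n$. Thus $\cF$ has finite length and $\Omega^{-2r}M\cong M_i(\cF(2r))$. This proves the implication from right to left. Also, $\cF$ is indecomposable because $M\cong M_i(\cF)$ is.

Conversely, an isomorphism $M\to\Omega^{-2r}M$ extends to an isomorphism of minimal complete resolutions. By \eqref{hom} and \ref{exterior}, its components have the form $1\otimes f_n+uv\otimes h_n$, with $\cH$-linear maps $f_n,h_n:A_n\to A_{n+2r}$. Passing to tops shows that $f_n$ is bijective. Since threefold composites vanish, compatibility with $\partial$ says that $(f_n)$ commutes with $s$ and $t$. So $A\cong A(2r)$, and hence $\cF\cong\cF(2r)$.
\end{proof}

The next lemma adapts the usual proof of the Jordan normal form. All stabilizers are scheme-theoretic.

\begin{lem}\label{jordan}
Let $\cF$ be an indecomposable $\cH$-equivariant sheaf of finite length on $\P^1$, and let $x$ be a point of its support. Then the support is $\cH(k)x$, and $\cF(n)\cong\cF$ equivariantly if and only if $|\cH_x|$ divides $n$.
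\end{lem}
\begin{proof}
Put $h=|\cH_x|$. The subgroup scheme $\cH_x\subseteq SL(V)$ is linearly reductive and stabilizes a line, so it acts on $V$ by two mutually inverse characters. These are faithful. Hence $\cH_x\cong\mu_h$, and its simple modules are the fibres at $x$ of the sheaves $\cO(n)$, $n\in\Z/h$.

Let $D\cong\cH/\cH_x$ be the orbit of $x$, regarded as a closed subscheme of $\P^1$, and let $\cI$ be its invertible ideal sheaf. By descent along $\cH\to D$, taking the fibre at $x$ is an equivalence from equivariant coherent sheaves on $D$ to $\cH_x$-modules. So each such sheaf is a direct sum of sheaves $\cO_D(n)$, and equivariant line bundles on $D$ are simple objects.

For large $m$, the sheaf $\cF$ is the direct sum of $\cI^m\cF$ and the subsheaf annihilated by $\cI^m$. Both are equivariant, so $\cI^m\cF=0$. This gives the support. Take $m$ minimal with $\cI^m\cF=0$, and put $\cO_m=\cO/\cI^m$. This is a product of truncated polynomial rings, and so is self-injective. As taking $\cH$-invariants is exact, each $\cO_m(n)$ is projective and injective among equivariant coherent $\cO_m$-modules. The annihilator of $\cI$ in $\cO_m(n)$ is $\cI^{m-1}\cO_m(n)$, a line bundle on $D$. It is therefore contained in every non-zero equivariant subsheaf.

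Lift a decomposition of $\cF/\cI\cF$ to an equivariant surjection $\bigoplus_j\cO_m(n_j)\to\cF$. Since $\cI^{m-1}\cF\ne0$, some component is non-zero on $\cI^{m-1}\cO_m(n_j)$. This component is injective and hence splits, so $\cF\cong\cO_m(n_j)$.

If $\cF(n)\cong\cF$, comparing the one-dimensional fibres at $x$ gives $h\mid n$. If $h\mid n$, an isomorphism $\cO_D(n_j+n)\to\cO_D(n_j)$ lifts by projectivity to a surjection $\cF(n)\to\cF$. It is bijective because the lengths agree.
\end{proof}

We now turn to support varieties. By \cite{AJ}, the cohomology ring of $SL(2)_1$ is the Frobenius twist of the coordinate ring of the nilpotent cone of $\mathfrak{sl}(2)$, with generators in degree $2$. This cone is $L(1)/\{\pm1\}$, so we have:
\begin{itemize}
\item[(C)] There is an $SL(2)$-equivariant isomorphism of graded algebras $H^\bullet(\cN,k)\cong\bigoplus_{n\ge0}R_{2n}$. In particular, $\P(\V_\cN)=\P^1$.
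\end{itemize}
Recall that the support $\P(\V_\cN(M))$ of a module $M$ is empty only if $M$ is projective, and is finite if $M$ has a projective resolution with terms of bounded dimension. Supports take direct sums to unions and are compatible with twisting by automorphisms \cite{FP}.

\begin{prop}\label{period}
Let $M$ be a regular $\hG$-module. Then $\P(\V_\cN(M))$ is non-empty, and for each of its points $x$ the module $M$ is $\tau$-periodic with minimal period $|\bH_x|$.
\end{prop}
\begin{proof}
Write $M\cong M_i(\cF)$ as in \ref{sheaf}, and let $x$ lie in the support of $\cF$. By \ref{projectives}(c), \ref{sheaf} and \ref{jordan}, we have $\tau^rM\cong M$ if and only if $|\cH_x|=2|\bH_x|$ divides $2r$. By \eqref{minimal} and (P), $M$ is not projective over $\cN$. So it remains to show that $\P(\V_\cN(M))$ is contained in the support of $\cF$.

If we forget the equivariant structure, $\cF$ is a direct sum of sheaves $\cO/\fm_y^c$ with $y$ in its support. Over $\cN$, the module $M$ is thus a direct sum of modules $M_i(\cO/\fm_y^c)$. Each of these extends to the stabilizer $\cB_y\subseteq SL(2)$ of $y$. Its support is therefore $\cB_y(k)$-stable, and it is finite by \ref{resolution}(b). Since $\cB_y(k)$ is transitive on $\P^1\setminus\{y\}$, this support lies in $\{y\}$.
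\end{proof}

\begin{lem}\label{ramification}
The fibres of $q:\P^1\to\P(\V_\G)$ are the $\bH(k)$-orbits, and
\[e_x(q)=\begin{cases}|\bH_x|&\text{if $\bH^0$ fixes $x$,}\\ |\bH^0|\cdot|\bH_x|&\text{otherwise.}\end{cases}\]
\end{lem}
\begin{proof}
As $\bH$ is linearly reductive, restriction identifies $H^\bullet(\G,k)$ with $H^\bullet(\cN,k)^{\bH}$. So $q$ is the quotient morphism for the action of $\bH$. By \cite[\S12, Theorem 1]{Mu}, it is finite, its fibres are the $\bH(k)$-orbits, and it is flat of degree $|\bH|$ where the action is free.

By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, $\cH^0\cong\bH^0$ is diagonalizable of $p$-power order. In a suitable coordinate it acts by $z\mapsto c^2z$, with $c\in\mu_{p^a}$. It thus fixes $0$ and $\infty$, and has trivial stabilizer at all other points. A non-trivial element of $\bH(k)\subseteq PGL_2(k)$ fixes at most two points. Hence $\bH$ acts freely outside a finite set, and $\deg q=|\bH|$.

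Invariant rings of normal domains are normal, so $\P(\V_\G)$ is a smooth projective curve. The ramification indices in a fibre therefore add up to $\deg q$ \cite[II.6.9]{Ha}. They are equal, since the fibre is an orbit. Consequently
\[e_x(q)=|\bH|\,/\,|\bH(k)x|=|\bH^0|\cdot|\bH_x(k)|.\]
On the other hand $|\bH_x|=|(\bH^0)_x|\cdot|\bH_x(k)|$, and we have seen that $(\bH^0)_x$ is either $\bH^0$ or trivial.
\end{proof}

\begin{proof}[Proof of the main theorem]
(i) A Euclidean component has no $\tau$-periodic vertex. By \ref{period} its modules are not regular, so \ref{euclidean} applies.

(ii) Let $M$ belong to the tube $\Theta$. Then $M$ is $\tau$-periodic, and its minimal period is the rank of $\Theta$. By \ref{projectives}(c) and \ref{resolution}(a), $M$ is regular. By \ref{period}, the rank is $|\bH_y|$ for a point $y\in\P(\V_\cN(M))$. Naturality of restriction gives $q(y)\in\P(\V_\G(M))=\{x_\Theta\}$. By \ref{ramification}, the points $x$ and $y$ lie in one $\bH(k)$-orbit, so the rank is $|\bH_x|$. The same lemma gives the comparison with $e_x(q)$.
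\end{proof}

\begin{example}\label{example}
Let $\tilde\G$ be the subgroup scheme $\mu_{2p^2}$ of the diagonal torus $T$. Then $\G\cong SL(2)_1T_2$ and $\bH\cong\mu_p$. The morphism $q$ is $z\mapsto z^p$, so $e_x(q)=p$ at every point. By our theorem, the tubes over $0$ and $\infty$ have rank $p$ and all others have rank $1$. This agrees with the known quiver of $SL(2)_1T_2$, which has infinitely many homogeneous tubes (\cite{FS}; see also \cite[\S1]{Ki1}). So the last clause of part (ii) cannot be omitted. The step that fails in the proof of \cite[3.5]{Ki2} is the isomorphism $\hat\cO_{q(x)}\cong(\hat\cO_x)^{\bH_x}$ induced by $q$. At $x=1$ the stabilizer is trivial, and the map is the proper inclusion $k[[(z-1)^p]]\subset k[[z-1]]$.
\end{example}

\end{document}
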